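# Sandpile avalanches in cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Abelian sandpile on the lattice points of a cone in $\mathbb R^d$, $d\ge3$, with absorbing boundary, and add a grain at a fixed site. We determine, up to constant factors, the tails of the radius of the avalanche, of the number of toppled sites and of the number of topplings. The exponents vary continuously with the cone, and in dimension four there is an explicit logarithmic correction. For a three-dimensional half-space the size has tail of order $n^{-2/3}$. We also show that the radius tail depends on the starting boundary site through the positive harmonic function of the killed random walk. The proofs use two facts: the mean number of waves reaching a set is subharmonic in the starting site, and waves satisfy a one-arm bound that is uniform over all domains.

## 1. Introduction, main results and discussion

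### 1.1. Motivation

The Abelian sandpile [2, 6] is the basic model of self-organized criticality. The central question about it is the tail of the avalanche caused by one extra grain. Avalanches that start near the absorbing boundary are of particular interest.

- An avalanche from a boundary site consists of a single wave of topplings, so its law is described exactly by a spanning forest [9].
- The exponents should depend on the shape of the boundary. For a planar wedge of angle $\alpha$, Ivashkevich, Ktitarev and Priezzhev [10] predicted that size $n$ has probability of order $n^{-1-\pi/2\alpha}$.
- In higher dimensions, Ktitarev, Lübeck, Grassberger and Priezzhev [12] derived exponents for boundary waves and compared them with simulations.

Such predictions start from the Green function, which gives the mean number of topplings, and add a scaling hypothesis on the volume of a wave of given radius. We prove the resulting laws, up to constant factors, in every dimension $d\ge3$ and for a large class of cones.

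Rigorous work in these dimensions has concerned avalanches in the bulk. Járai and Redig [11] proved that they are finite, and Bhupatiraju, Hanson and Járai [3] bounded their exponents. Hutchcroft [7] found the tails up to constants for $d\ge5$. For $d=4$, Hutchcroft and Sousi [8] identified the logarithmic exponents of the associated spanning forests. For $d=3$, Li, Liu and Shiraishi [14] obtained the radius exponent $1$ and the size exponent $1/3$, with subpolynomial errors. Yan [18] recently obtained the order of the volume tail of bulk waves for $d=3,4$. To our knowledge, no exponent for an absorbing boundary had been proved in any dimension $d\ge3$.

### 1.2. Notation and assumptions

Throughout, $d\ge3$. Put $B(y,r)=\{z\in\mathbb Z^d:|z-y|\le r\}$ and $B_r=B(0,r)$.

Let $U\subset\mathbb Z^d$ be finite. A site of $U$ holding at least $2d$ grains topples by sending one grain to each neighbour. Grains that leave $U$ are lost. Take a uniform recurrent configuration, add a grain at $x\in U$ and stabilize. We write $\nu_x^U$ for the law of this experiment, $\mathrm{Av}$ for the set of toppled sites and $S$ for the number of topplings. Let $R=\max\{|y|:y\in\mathrm{Av}\}$, with $R=0$ if nothing topples.

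The topplings can be arranged in *waves*. If $x$ is unstable, topple it once and then stabilize all other sites. Repeat this while $x$ is unstable. Each site topples at most once in each wave.

Let $K\ne\mathbb R^d$ be the open cone generated by a connected open set $\Sigma\subset\mathbb S^{d-1}$. We assume one of the following:

- $K$ is convex.
- $\Sigma$ is of class $C^2$ and $K$ is starlike: for some $x_0\in\Sigma$ we have $x_0+K\subset K$ and $\operatorname{dist}(x_0+K,\partial K)>0$.

Convex cones are starlike as well. If $\lambda_1$ is the first Dirichlet eigenvalue of $\Sigma$, the positive harmonic function of $K$ is homogeneous of degree
$$p=\sqrt{\lambda_1+(d/2-1)^2}-(d/2-1)>0 .$$
Put $D=K\cap\mathbb Z^d$. A site of $D$ is a *boundary site* if it has a neighbour outside $D$.

Let $X$ be simple random walk, with law $\mathbf P_y$ when started at $y$. Let $\sigma_\Gamma=\min\{n\ge0:X_n\in\Gamma\}$, $\zeta_U=\sigma_{U^c}$ and $\zeta=\zeta_D$.

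We use the following results of Denisov and Wachtel [4, Theorems 1 and 3], valid for the present class of cones by [5]. There are a function $V\ge0$ on $D$, harmonic for the walk killed at time $\zeta$, a constant $\varkappa>0$, and a probability measure $\mu$ on $K$ with positive density. For every $y$ in the nonempty set $D_+=\{V>0\}$,
$$\mathbf P_y(\zeta>n)\sim\varkappa V(y)n^{-p/2},\qquad \mathbf P_y\big(X_n/\sqrt n\in\cdot\mid\zeta>n\big)\to\mu\quad\text{weakly}.\tag{1}$$
The set $D_+$ contains every site from which the walk can reach, without leaving $K$, arbitrarily distant points of a closed subcone of $K$.

Finally, for $r\ge3$ define
$$v(r)=\begin{cases}r^3,&d=3,\\ r^4/\log r,&d=4,\\ r^4,&d\ge5.\end{cases}$$
This will be the volume of a wave of radius $r$. Note that $v(r)\le r^d$ and
$$\lambda^3\le v(\lambda r)/v(r)\le\lambda^4,\qquad\lambda\ge1.\tag{2}$$

### 1.3. Tail distribution of an avalanche and a ratio limit theorem

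**Theorem 1.** *Let $x\in D_+$. There are positive constants $c,C,M,r_0$, depending only on $K$ and $x$, with the following property. If $r\ge r_0$ and $U$ is a finite set with $D\cap B_{Mr}\subset U\subset D$, then each of*
$$\nu^U_x(R>r),\qquad\nu_x^U\big(|\mathrm{Av}|>v(r)\big),\qquad\nu_x^U\big(S>v(r)\big)$$
*lies between $c\,r^{2-p}/v(r)$ and $C\,r^{2-p}/v(r)$.*

The three events depend on finitely many heights, so the bounds also hold for every weak limit of the stationary measures as $U\uparrow D$. In such a limit the tails have the following orders.

| dimension | radius larger than $r$ | more than $n$ toppled sites, or more than $n$ topplings |
|---|---|---|
| $d=3$ | $r^{-1-p}$ | $n^{-(1+p)/3}$ |
| $d=4$ | $r^{-2-p}\log r$ | $n^{-(2+p)/4}(\log n)^{(2-p)/4}$ |
| $d\ge5$ | $r^{-2-p}$ | $n^{-(2+p)/4}$ |

The second theorem identifies the dependence on the starting site.

**Theorem 2.** *Let $x,x'\in D_+$, and let $M$ be the constant of Theorem 1 for $x'$. Let $U_r$ be finite sets with $D\cap B_{Mr}\subset U_r\subset D$, and let $N_r$ be the number of waves that leave $B_r$. Then*
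$$\lim_{r\to\infty}\frac{\nu_x^{U_r}[N_r]}{\nu_{x'}^{U_r}[N_r]}=\frac{V(x)}{V(x')}.$$
*In particular, if $x$ and $x'$ are boundary sites, then $\nu_x^{U_r}(R>r)\big/\nu_{x'}^{U_r}(R>r)\to V(x)/V(x')$.*

**Remark 3.** The geometry of $K$ enters only through (1) and the starlike property. We do not prove that the normalized probabilities in Theorem 1 converge. The constants are not uniform in $x$, so the theorem gives no lower bound for bulk avalanches.

### 1.4. Application to boxes, wedges and circular cones

**Example 4.** For $K=(0,\infty)^k\times\mathbb R^{d-k}$ one has $p=k$, $D_+=D$ and $V(x)=\mathrm{const}\cdot x_1\cdots x_k$. Theorem 1 therefore describes avalanches that start near a face of codimension $k$ of a large box.

In a three-dimensional box the size tail has order $n^{-2/3}$ at a face, $n^{-1}$ at an edge and $n^{-4/3}$ at a corner. The first of these corresponds to the density exponent $5/3$. At a face of a box in higher dimensions the order is $n^{-3/4}(\log n)^{1/4}$ for $d=4$ and $n^{-3/4}$ for $d\ge5$.

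A wedge of angle $\alpha\le\pi$ has $p=\pi/\alpha$, so for $d=3$ its size tail has order $n^{-(1+\pi/\alpha)/3}$. Circular cones realize every $p>0$.

### 1.5. Description of the method

The number of waves from a fixed site is bounded, so it suffices to estimate mean numbers of waves. In Section 2 we write the mean number of waves reaching a set as a sum of Green functions of random domains. This shows that it is subharmonic in the starting site. The effect of the cone is then bounded by the probability that a random walk escapes from it, which has order $r^{-p}$.

The remaining factor is a one-arm bound, which we need without loss and in every domain. It is proved in Section 3. We run Wilson's algorithm from finer and finer nets, a device that goes back to Schramm [16] and is also used in [14]. Our nets are random, and each branch is controlled by the symmetry argument of Lyons, Peres and Schramm [15]. Random marks and that argument are also used by Yan [18] for bulk volumes.

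Section 4 bounds the moments of the volume of a wave. Sections 5 and 6 complete the proofs.

## 2. Waves and subharmonicity

### 2.1. Waves and spanning forests

Let $G_U(x,y)$ be the mean number of visits to $y$ before time $\zeta_U$ by the walk from $x$, and put $g_U=G_U/2d$. Both vanish unless $x,y\in U$. The Green function $G$ of $\mathbb Z^d$ is of order $(1+|x-y|)^{2-d}$.

Capacity is monotone and subadditive, and satisfies $\operatorname{cap}\Gamma\le|\Gamma|$ and $\operatorname{cap}B_r\le Cr^{d-2}$. The last-exit decomposition gives, for finite $\Gamma$ and $t\ge1$,
$$\mathbf P_y(\sigma_\Gamma<\infty)\ge\operatorname{cap}\Gamma\cdot\min_{z\in\Gamma}G(y,z),\qquad\sum_{y\in B(w,t)}\mathbf P_y(\sigma_\Gamma<\infty)\le Ct^2\operatorname{cap}\Gamma .\tag{3}$$
See [13] for these facts. In Sections 2 and 3, unnamed constants depend only on $d$.

Let $U^*$ be the graph obtained by identifying $U^c$ to one vertex $\partial$, and let $\mathcal T(U)$ be its number of spanning trees. Give mass $1/\mathcal T(U)$ to each spanning forest of $U^*$ with exactly two components, and let $W$ be the component that does not contain $\partial$. We denote by $m_x^U$ the restriction of this measure to $\{x\in W\}$.

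The correspondence between waves and forests [9, 11, 3] states that, for every family $\mathcal E$ of vertex sets,
$$\nu_x^U[\text{number of waves belonging to }\mathcal E]=m_x^U(W\in\mathcal E).\tag{4}$$

Wilson's algorithm [17] starts from the set $U^c$. It takes sites one at a time, runs a walk from each until it hits the current set, and adds the loop erasure of that walk, called a *branch*. The result is the uniform spanning tree of $U^*$, whatever the order of the sites. Started from $\{x\}\cup U^c$, the algorithm produces the probability measure $m_x^U/g_U(x,x)$. In particular,
$$m_x^U(y\in W)=g_U(x,y).\tag{5}$$

**Lemma 5.** *Let $x\in U\subset D$, and let $k$ be the graph distance from $x$ to $D^c$. There are at most $\bar N=2(2d)^k$ waves, and at most one if $x$ is a boundary site.*

*Proof.* A second wave occurs only if all $2d$ neighbours of $x$ topple in the first. This proves the last claim.

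In general, let $N$ be the number of waves and $n(z)\le N$ the number of topplings at $z$. Put $q=N-n$. The final height at $z\in U$ is nonnegative, so $\sum_{z'\sim z}n(z')\ge2d\,n(z)-2d$. Hence $q(z')\le2d\,q(z)+2d$, and so $q(z')+2\le2d\,(q(z)+2)$, for all $z'\sim z$. We have $q(x)=0$, and $q=N$ outside $U$. Following a shortest path from $x$ to $U^c$ gives $N+2\le2(2d)^k$. ∎

By (4) and Lemma 5,
$$\bar N^{-1}m_x^U(W\in\mathcal E)\le\nu_x^U(\text{some wave belongs to }\mathcal E)\le m_x^U(W\in\mathcal E).\tag{6}$$

### 2.2. Subharmonicity

For $A\subset\mathbb Z^d$, let $T_A$ be the set of sites of $U$ on the paths from $A\cap U$ to $\partial$ in the uniform spanning tree of $U^*$. A version of the next identity, with $A$ a set of random marks, appears in [18, Appendix D].

**Lemma 6.** *For all $x$, $y$ and $A$,*
$$m_x^U(y\in W,\ W\cap A=\varnothing)=\mathbf E\,g_{U\setminus T_A}(y,x).$$

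*Proof.* If $W\cap A=\varnothing$, the paths from $A\cap U$ to $\partial$ in the forest form a tree $t$, with vertex set $T\cup\{\partial\}$, say. Contracting $t$ identifies the forests having this $t$ with the two-component forests of $(U\setminus T)^*$, and it leaves $W$ unchanged. By (5), those with $x,y\in W$ have total mass
$$\frac{\mathcal T(U\setminus T)}{\mathcal T(U)}\,g_{U\setminus T}(y,x).$$
The fraction is the probability that the same paths form $t$ in the uniform spanning tree. Now sum over $t$. ∎

Define
$$f_A^U(x)=m_x^U(W\cap A\ne\varnothing),$$
with $f^U_A=0$ outside $U$. Enumerate $A\cap U$ as $y_1,y_2,\dots$, and put $T_i=T_{\{y_1,\dots,y_i\}}$ and $T_0=\varnothing$. Splitting according to the first $y_i$ in $W$, we obtain
$$f_A^U(x)=\sum_i\mathbf E\,g_{U\setminus T_{i-1}}(y_i,x).\tag{7}$$
Write $\Delta f(x)=\sum_{z\sim x}(f(z)-f(x))$.

**Lemma 7.** *For $x\in U\setminus A$,*
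$$0\le\Delta f_A^U(x)\le(2d)^2f_A^U(x)\max_{U'\subset U,\ z\sim x}f_A^{U'}(z).$$

*Proof.* Since $x\ne y_i$, the function $g_{U\setminus T_{i-1}}(y_i,\cdot)$ is harmonic at $x$ if $x\notin T_{i-1}$. It vanishes at $x$ otherwise. Therefore
$$\Delta f_A^U(x)=\sum_{z\sim x}\sum_i\mathbf E\big[g_{U\setminus T_{i-1}}(y_i,z);\ x\in T_{i-1}\big]\ge0.$$
Decompose according to the first index $j$ with $x\in T_j$. Given $T_j$, the later branches are those of Wilson's algorithm in $U\setminus T_j$. Applying (7) in that domain, we get
$$\Delta f_A^U(x)=\sum_{z\sim x}\sum_j\mathbf E\big[f_A^{U\setminus T_j}(z);\ x\in T_j\setminus T_{j-1}\big].$$
The $j$th branch can contain $x$ only if the $j$th walk visits $x$. Hence
$$\sum_j\mathbf P(x\in T_j\setminus T_{j-1})\le\sum_j\mathbf E\,G_{U\setminus T_{j-1}}(y_j,x)=2d\,f_A^U(x).\qquad∎$$

## 3. One-arm estimate in an arbitrary domain

Fix $w\in\mathbb Z^d$ and $s\ge3$, and put $B=B(w,s)$ and $B'=B(w,2s)$. For $T\subset\mathbb Z^d$, let $\theta(T)$ be the probability that a walk from a uniform point of $B$ ever visits $T\cap B'$.

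**Lemma 8.** *Suppose that $T^c$ is finite and $\theta(T)\le1/16$. Let $\gamma$ be the loop erasure of a walk started at a uniform point of $B$ and stopped on hitting $T$. Then*
$$\mathbf E\,\theta(T\cup\gamma)\ge\theta(T)+c_0\,v(s)s^{-d}.$$

*Proof.* Let $X$ and $Y$ be independent walks from uniform points of $B$, with $Y$ generating $\gamma$. Then
$$\mathbf E\,\theta(T\cup\gamma)-\theta(T)=\mathbf P(X\text{ visits }\gamma\cap B'\text{ and never visits }T\cap B').\tag{8}$$
Let $\xi_X$ and $\xi_Y$ be the first times at which the walks hit $T$ or leave $B'$. Put
$$H=\{z:\mathbf P_z(\sigma_{T\cap B'}<\infty)\le1/4\}.$$
Let $I$ be the number of pairs $(i,j)$ with $i<\xi_X$, $j<\xi_Y$ and $X_i=Y_j\in H$. For $z\in H\cap B'$, let $a(z)$ be the mean number of visits of $X$ to $z$ before $\xi_X$.

By the strong Markov property, $X$ visits $H^c$ with probability at most $4\theta(T)\le1/4$. By Doob's inequality, it stays in $B'$ up to time $s^2/2$ with probability at least $1/2$. Since $T\cap B'\subset H^c$, it follows that $\sum_za(z)\ge s^2/8$. The Cauchy–Schwarz inequality gives
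$$\mathbf EI=\sum_za(z)^2\ge cs^{4-d}.$$
The mean product of the numbers of visits to $z$ and $z'$ is at most $(a(z)+a(z'))G(z,z')$. Also $\sum_{z'\in B'}G(z,z')^2\le Cs^4/v(s)$ for $z\in B'$. Hence
$$\mathbf EI^2\le4\sum_za(z)^2\sum_{z'\in B'}G(z,z')^2\le C\,\frac{s^4}{v(s)}\,\mathbf EI .$$

We now use the argument of [15]. Condition on $X[0,i]$ and $Y[0,j]$, where $(i,j)$ is counted by $I$. Let $(\eta_0,\dots,\eta_l)$ be the loop erasure of $Y[0,j]$. It lies in $B'$. Let $q_X$ be the least index of a point of $\eta$ that $X$ visits from time $i$ until it hits $T$. Define $q_Y$ in the same way, from time $j$.

The two continuations are independent walks from the same site, so $q_X\le q_Y$ with probability at least $1/2$. Since $\gamma$ contains $\eta_0,\dots,\eta_{q_Y}$, this event implies that $X$ visits $\gamma\cap B'$. Moreover $X_i\in H$, so with probability at least $3/4$ the walk $X$ never visits $T\cap B'$.

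Call $(i,j)$ good if both events occur, and let $I^*\le I$ count the good pairs. Then $\mathbf EI^*\ge\mathbf EI/4$, and the probability in (8) is at least
$$\mathbf P(I^*>0)\ge\frac{(\mathbf EI)^2}{16\,\mathbf EI^2}\ge c\,v(s)s^{-d}.\qquad∎$$

**Lemma 9.** *There are constants $\Lambda$ and $c>0$ with the following property. Let $U$ be finite, $y\in\mathbb Z^d$, $s\ge3$ and $\rho>0$. Let $\mathcal N$ be a Poisson process with intensity at least $\Lambda/v(s)$ at each site of $B(y,\rho)$. Let the spanning tree, $\mathcal N$ and a walk $X$ from $y$ be independent. Then*
$$\mathbf P\big(X\text{ leaves }B(y,\rho)\text{ before visiting }T_{\mathcal N}\cup U^c\big)\le2e^{-c\rho/s}.$$

*Proof.* By thinning we may assume that the intensity equals $\Lambda/v(s)$ on $B(y,\rho)$.

We first consider one ball $B=B(w,s)\subset B(y,\rho)$ and any $T\supset U^c$. Let $T^{(n)}$ be obtained from $T$ by adding branches from $n$ independent uniform points of $B$. Since $\theta$ is increasing, Lemma 8 gives
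$$1\ge\mathbf E\,\theta(T^{(n)})\ge n\,c_0v(s)s^{-d}\,\mathbf P\big(\theta(T^{(n)})\le1/16\big).$$
For $n=\lceil2s^d/(c_0v(s))\rceil$ the last probability is at most $1/2$. As $s^d/v(s)\ge1$, we can fix $\Lambda$ so that $B$ contains at least $n$ points of $\mathcal N$ with probability at least $1/2$. So, with probability at least $1/4$, adding the branches from these points produces a set $T'$ with $\theta(T')>1/16$.

On this event (3) gives $\operatorname{cap}(T'\cap B')\ge cs^{d-2}$. By (3) again, the walk from $w$ visits $T'\cap B'$ with probability at least some $c_1>0$. Fix $L\ge2$ such that a walk returns to $B'$ after leaving $B(w,Ls)$ with probability at most $c_1/2$. We conclude that, whatever $T$ is, the walk from $w$ visits $T'$ before leaving $B(w,Ls)$ with probability at least $c_1/8$.

Now put $h=(L+3)s$. For $1\le j\le\rho/h-1$, let $w_j$ be the position of $X$ when it first leaves $B(y,jh)$. The balls $B(w_j,s)$ are disjoint and contained in $B(y,\rho)$. The walk leaves $B(w_j,Ls)$ before it leaves $B(y,(j+1)h)$.

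When $X$ arrives at $w_j$, reveal $\mathcal N$ in $B(w_j,s)$ and add the branches from these points to the current set. At the end, add the branches from the remaining points of $\mathcal N$. Given $X$, this is Wilson's algorithm in a particular order. So $X$ and the final set have the joint law in the statement.

At each stage, conditionally on the past, $X$ visits the current set with probability at least $c_1/8$. The required probability is therefore at most $(1-c_1/8)^{\rho/h-2}$. ∎

**Lemma 10.** *For every finite $U$, every $x\in U$ and every $r\ge3$,*
$$m_x^U\big(W\not\subset B(x,r)\big)\le C\,r^2/v(r).$$

*Proof.* Take $x=0$. The total mass $g_U(0,0)$ is bounded, so we may assume that $r$ is large. Put
$$s_k=2^{-k}r,\qquad\rho_k=2^{-k/2}r/4,\qquad O_k=\big\{y:\ \big||y|-r/2\big|\le\rho_k\big\}.$$
Let $k_*$ be the largest $k$ with $s_k\ge3$. For $0\le k\le k_*$, let $\mathcal N_k$ be independent Poisson processes on $O_k$ with intensities $\beta_k=\Lambda/v(s_k)$. Put $\mathcal N_{k_*+1}=O_{k_*+1}$ and $\beta_{k_*+1}=1$. By (2), $\beta_k\le C16^k/v(r)$ for all $k\le k_*+1$.

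We have $\rho_{k_*+1}\ge1$, so a connected set that contains $0$ and leaves $B_r$ meets $\mathcal N_{k_*+1}$. Such a set either meets $\mathcal N_0$, or meets $\mathcal N_{k+1}$ but not $\mathcal N_k$ for some $k\le k_*$. Averaging over the nets and using Lemma 6, we obtain
$$m_0^U(W\not\subset B_r)\le\beta_0\sum_{y\in O_0}g_U(y,0)+\sum_{k=0}^{k_*}\beta_{k+1}\sum_{y\in O_{k+1}}\mathbf E\,g_{U\setminus T_{\mathcal N_k}}(y,0).$$

For $y\in O_{k+1}$, the ball $B(y,\rho_k-\rho_{k+1})$ lies in $O_k$, and so is at distance at least $r/4$ from $0$. Its radius is a constant multiple of $2^{k/2}s_k$. The walk from $y$ must leave this ball before it can visit $0$. Lemma 9 therefore gives
$$\mathbf E\,g_{U\setminus T_{\mathcal N_k}}(y,0)\le Cr^{2-d}e^{-c2^{k/2}}.$$
Since $|O_k|\le Cr^d$, the total is at most
$$C\frac{r^2}{v(r)}\Big(1+\sum_{k\ge0}16^ke^{-c2^{k/2}}\Big).\qquad∎$$

**Corollary 11.** *For every finite $U$, every $r\ge12$ and every $x\in U\cap B_{r/2}$,*
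$$m_x^U(W\not\subset B_r)\le C\,\frac{r^2}{v(r)}\ \mathbf P_x\big(X\text{ leaves }B_{r/2}\text{ before }\zeta_U\big).$$

*Proof.* The left side is $f^U_A(x)$ with $A=B_r^c$. By Lemma 7 this function is subharmonic in $U\cap B_r$, and it vanishes outside $U$. If $|z|\le r/2+1$, then $B(z,r/4)\subset B_r$, so Lemma 10 gives $f_A^U(z)\le Cr^2/v(r)$. Apply optional stopping at the exit time from $U\cap B_{r/2}$. ∎

## 4. Moments of the volume of a wave

### 4.1. Preliminary estimates

From now on constants may depend on $K$. Put
$$e_y(s)=\mathbf P_y(X\text{ leaves }B_s\text{ before }\zeta),\qquad A_t=B_t\setminus B_{t/2}.$$

**Lemma 12.**

*(a) For all $y\in D$ and $n,s>0$,*
$$\mathbf P_y(\zeta>n)\le C(1+|y|)^pn^{-p/2},\qquad e_y(s)\le C(1+|y|)^ps^{-p}.$$

*(b) For $x\in D_+$ there are $c>0$ and $M_1\ge2$, depending on $x$, such that for all large $r$,*
$$\sum_{y\in A_{2r}}g_{D\cap B_{M_1r}}(x,y)\ge c\,r^{2-p}.$$

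*Proof.* (a) Since $K$ is starlike, there is $\delta>0$ such that $w\in K$ and $w+K\subset K$ whenever $|w-x_0|<\delta$. Let $k=\lceil C_1(1+|y|)^2\rceil$, with $C_1$ large. If $z\in\mathbb Z^d$ and $|z/\sqrt k-x_0|<\delta/2$, then $z-y+K\subset K$. Hence $\mathbf P_z(\zeta>n)\ge\mathbf P_y(\zeta>n)$.

Fix a site $o\in D_+$. By (1) and the Markov property,
$$Cn^{-p/2}\ge\mathbf P_o(\zeta>k+n)\ge c\,k^{-p/2}\,\mathbf P_y(\zeta>n).$$
This is the first bound.

The second bound is trivial for $s<4(1+|y|)$. For larger $s$, suppose that the walk leaves $B_s$ before $\zeta$. Either $\zeta>\varepsilon s^2$, or the walk leaves $B_{s/2}$ before $\zeta$ and then moves a distance $s/4$ within $\varepsilon s^2$ steps. By Doob's inequality,
$$e_y(s)\le C_\varepsilon(1+|y|)^ps^{-p}+16\varepsilon\,e_y(s/2).$$
Take $\varepsilon=2^{-p-5}$ and iterate.

(b) For $r^2\le n\le2r^2$, relation (1) gives
$$\mathbf P_x\big(\zeta>n,\ 1<|X_n|/\sqrt n<1.4\big)\ge cr^{-p},$$
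and on this event $X_n\in A_{2r}$. So the mean number of visits to $A_{2r}$ before $\zeta$ is at least $cr^{2-p}$. Visits made after leaving $B_{M_1r}$ contribute at most $Cr^2e_x(M_1r)\le CM_1^{-p}r^{2-p}$. Choose $M_1$ large. ∎

Fix a large $r$, and define
$$\psi(\Gamma)=1+\frac{r^2}{v(r)}\operatorname{cap}(\Gamma\cap B_r),\qquad\ell_n=\#\{i\le n:X_i\in B_{2r}\}.$$
Then $\psi$ is increasing, $\psi\le Cr^d$, and $\psi(\Gamma\cup\Gamma')\le\psi(\Gamma)\psi(\Gamma')$.

**Lemma 13.** *For any starting point, outside an event of probability at most $Ce^{-r}$,*
$$\psi(X[0,n])\le C(1+\ell_n/r^2)\qquad\text{for all }n.$$

*Proof.* For $d=3$ use $\operatorname{cap}B_r\le Cr$. For $d\ge5$ use $\operatorname{cap}\Gamma\le|\Gamma|$.

For $d=4$, we use the bound $\mathbf E\operatorname{cap}X[0,q]\le Cq/\log q$; see [1]. Take $q=\lfloor\sqrt r\rfloor$. Let $t_1$ be the first visit to $B_r$, and $t_{i+1}$ the first visit to $B_r$ at or after time $t_i+q$. The blocks $X[t_i,t_i+q-1]$ lie in $B_{2r}$ and cover all visits to $B_r$. At most $\ell_n/q+1$ blocks have begun by time $n$.

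The capacities of the blocks, continued by independent copies after the last block, are independent and identically distributed. They are at most $q$, and their mean is at most $C_2q/\log r$. By Hoeffding's inequality, the sum of the first $N$ exceeds $2C_2Nq/\log r$ with probability at most $\exp(-cN/\log^2r)$.

Sum this over $N\ge r^2/q\ge r^{3/2}$. Outside an event of probability $Ce^{-r}$, we get $\operatorname{cap}(X[0,n]\cap B_r)\le C(\ell_n+r^2)/\log r$ for all $n$. ∎

**Lemma 14.** *For $\Gamma\subset U\cap B_r$, $1\le t\le r$ and every integer $j\ge0$,*
$$\sum_{y\in B_t}\mathbf E_y\big[\psi(X[0,\sigma_\Gamma])^j;\ \sigma_\Gamma<\zeta_U\big]\le C_j\,t\,r\operatorname{cap}\Gamma .$$

*Proof.* For $j=0$, (3) gives the bound $Ct^2\operatorname{cap}\Gamma$. By the Cauchy–Schwarz inequality, it is therefore enough to treat $t=r$ for all $j$.

For a walk from $z\in\Gamma$, let $\xi$ be the first positive time in $\Gamma\cup U^c$, and put $\ell=\ell_{\xi-1}\ge1$. Reversing the paths bounds the sum by
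$$\sum_{z\in\Gamma}\mathbf E_z\big[\ell\,\psi(X[0,\xi-1])^j\big].$$
From any site, the mean number of visits to $B_{2r}$ is at most $Cr^2$. The Markov property then gives $\mathbf E_z\ell^{j+1}\le C_jr^{2j}\,\mathbf E_z\ell$.

The exceptional event of Lemma 13 contributes at most $C_jr^{dj+2}e^{-r/2}\le C_j$ to each expectation. Hence each expectation is at most $C_j\mathbf E_z\ell$. Reversing the paths once more and using (3),
$$\sum_{z\in\Gamma}\mathbf E_z\ell=\sum_{y\in B_{2r}}\mathbf P_y(\sigma_\Gamma<\zeta_U)\le Cr^2\operatorname{cap}\Gamma .\qquad∎$$

### 4.2. The moment bound

From now on constants may also depend on the starting site $x$. Let $W_r$ be the set of $y\in W$ whose path to $x$ in the tree $W$ lies in $B_r$.

**Lemma 15.** *Let $x\in U\subset D$ and $k\ge1$. For all large $r$ and all $1\le t\le r$,*
$$m_x^U\big[\,|W_r\cap A_t|^k\,\big]\le C_k\,(t/r)^{k-1-p}\,r^{2-p}\,v(r)^{k-1}.$$

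*Proof.* Run Wilson's algorithm from $y_1,\dots,y_k\in A_t$, with initial set $\{x\}\cup U^c$. If all these points belong to $W_r$, then every branch lies in $B_r$ and ends on the current tree of $x$.

Suppose that this tree is $\Gamma\subset B_r$ and that the current set is $\Gamma\cup U^c$. Let $\Phi_j(\Gamma)$ be the sum, over $j$ further points of $A_t$, of the probability that their branches successively have this property. We claim that
$$\Phi_j(\Gamma)\le C_j\big((t/r)\,v(r)\,\psi(\Gamma)\big)^j.\tag{9}$$
This is clear for $j=0$. The next branch $\gamma$ satisfies $\psi(\Gamma\cup\gamma)\le\psi(\Gamma)\psi(X[0,\sigma_\Gamma])$. So (9) and Lemma 14 give
$$\Phi_{j+1}(\Gamma)\le C\big((t/r)\,v(r)\,\psi(\Gamma)\big)^j\,t\,r\operatorname{cap}\Gamma .$$
Since $t\,r\operatorname{cap}\Gamma\le(t/r)\,v(r)\,\psi(\Gamma)$, the claim follows by induction.

Apply (9) after the first branch, reverse the first walk, and recall that $g_U(x,x)\le C$. The $k$th moment is then at most
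$$C\big((t/r)v(r)\big)^{k-1}\ \mathbf E_x\sum_{n<\zeta}\mathbf 1\{X_n\in A_t\}\,\psi(X[0,n])^{k-1}.\tag{10}$$

Let $\ell$ be the number of visits to $B_{2r}$ before $\zeta$, and fix an integer $j\ge\max(k-1,p/2)$. By Lemma 13, the expectation in (10) is at most
$$C\sum_{y\in A_t}G_D(x,y)+Cr^{-2j}\,\mathbf E_x\ell^{j+1}+Ce^{-r/4}.$$
By Lemma 12(a), the first term is at most $Ct^2e_x(t/2)\le Ct^{2-p}$.

The same lemma gives $\mathbf P_x(\ell>n)\le Cn^{-p/2}$. By the Markov property, $\mathbf P_x(\ell>(1+\lambda)r^2)\le Cr^{-p}e^{-c\lambda}$ for $\lambda\ge0$. Hence $\mathbf E_x\ell^{j+1}\le Cr^{2j+2-p}$.

The expectation in (10) is thus at most $C(t^{2-p}+r^{2-p})\le C(r/t)^pr^{2-p}$. ∎

## 5. Proof of Theorem 1

Write $m=m_x^U$. Corollary 11 and Lemma 12(a) give, for large $r$,
$$m(W\not\subset B_r)\le C\,r^{2-p}/v(r).\tag{11}$$

We next bound the volume. Suppose that $W\subset B_r$ and $|W|>v(r)$, so that $W=W_r$. The annuli $A_{2^{-i}r}$ with $2^{-i}r\ge1$ cover $B_r\setminus B_1$. For large $r$, one of them therefore satisfies
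$$|W_r\cap A_{2^{-i}r}|>2^{-i/2}v(r)/8.$$
Fix $k>2p+2$. By Markov's inequality and Lemma 15,
$$m\big(W\subset B_r,\ |W|>v(r)\big)\le C\,\frac{r^{2-p}}{v(r)}\sum_{i\ge0}2^{-i(k/2-1-p)}.$$
Together with (11), this yields
$$m\big(|W|>v(r)\big)\le C\,r^{2-p}/v(r).\tag{12}$$

If $R>r$, some wave leaves $B_r$. We have $|\mathrm{Av}|\le S$, and if $S>v(r)$ then some wave has more than $v(r)/\bar N\ge v(r/\bar N)$ sites. The three upper bounds now follow from (6), (11), (12) and (2).

For the lower bounds, let $M_1$ be as in Lemma 12(b) and assume that $U\supset D\cap B_{M_1r}$. Put
$$Z=|W_{M_1r}\cap A_{2r}|.$$
In Wilson's algorithm, $y$ belongs to $W_{M_1r}$ if the walk from $y$ reaches $x$ inside $D\cap B_{M_1r}$. Hence $m(y\in W_{M_1r})\ge g_{D\cap B_{M_1r}}(x,y)$. Lemmas 12(b) and 15 give
$$m[Z]\ge c\,r^{2-p},\qquad m[Z^2]\le C\,r^{2-p}v(r).$$
If $Z>0$, then $W\not\subset B_r$. So (11) shows that
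$$m[Z;\ Z\le\varepsilon v(r)]\le\varepsilon v(r)\,m(Z>0)\le C\varepsilon\,r^{2-p}.$$
Fix $\varepsilon\in(0,1)$ so small that this is at most $m[Z]/2$. By the Cauchy–Schwarz inequality,
$$m\big(Z>\varepsilon v(r)\big)\ge\frac{m[Z]^2}{4\,m[Z^2]}\ge c\,\frac{r^{2-p}}{v(r)}.$$

Apply this with $\varepsilon^{-1/3}r$ in place of $r$, and put $M=\varepsilon^{-1/3}M_1$. By (2), $\varepsilon v(\varepsilon^{-1/3}r)\ge v(r)$. Thus, if $U\supset D\cap B_{Mr}$,
$$m\big(W\not\subset B_r,\ |W|>v(r)\big)\ge c\,r^{2-p}/v(r).\tag{13}$$
An avalanche containing such a wave satisfies $R>r$ and $S\ge|\mathrm{Av}|>v(r)$. The lower bounds follow from (6). ∎

## 6. Proof of Theorem 2

We start with a uniqueness statement for functions of the right growth.

**Lemma 16.** *Let $h$ vanish outside $D$, be harmonic in $D$, and satisfy $0\le h(y)\le C(1+|y|)^p$. Then $h$ is a constant multiple of $V$ on $D_+$.*

*Proof.* By the gradient estimate for discrete harmonic functions [13, Chapter 6], there is a sequence of integers $n\to\infty$ along which $n^{-p/2}h(\lfloor\sqrt n\,z\rfloor)$ converges, locally uniformly on $K$. The limit $h_\infty$ is continuous and satisfies $0\le h_\infty(z)\le C|z|^p$.

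Fix $y\in D_+$. For every $n$,
$$h(y)=\mathbf E_y[h(X_n);\ \zeta>n].$$
For large $s$, the strong Markov property and Lemma 12(a) give
$$\mathbf P_y(\zeta>n,\ |X_n|>s)\le C\,e_y(s/2)\,e^{-cs^2/n}\le C_y\,s^{-p}e^{-cs^2/n}.$$
So the event $\{|X_n|>\lambda\sqrt n\}$ contributes at most $C_y\sum_{i\ge0}e^{-c4^i\lambda^2}$ to the expectation. This tends to $0$ as $\lambda\to\infty$, uniformly in $n$.

On the complementary event $n^{-p/2}h(X_n)$ is bounded, and $\mu$ gives no mass to $\partial K$. Letting $n\to\infty$ along the chosen sequence and using (1), we obtain
$$h(y)=\varkappa V(y)\int_Kh_\infty\,d\mu .$$
The integral does not depend on $y$. ∎

Now define
$$h_r(y)=r^{p-2}v(r)\,f^{U_r}_{B_r^c}(y).$$
By (4), $h_r(y)=r^{p-2}v(r)\,\nu_y^{U_r}[N_r]$ for $y\in U_r$.

Fix $y\in D$ and let $r$ be large. Corollary 11 and Lemma 12(a) give $0\le h_r(y)\le C(1+|y|)^p$, with $C$ independent of $y$. Lemma 10 holds in every domain, so Lemma 7 gives
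$$0\le\Delta h_r(y)\le C\,\frac{r^2}{v(r)}\,h_r(y)\longrightarrow0 .$$
Finally, $h_r(x')\ge c>0$ by (13).

Every sequence $r\to\infty$ therefore has a subsequence along which $h_r$ converges pointwise. The limit $h$ satisfies the assumptions of Lemma 16, and $h(x')>0$. Hence $h(x)/h(x')=V(x)/V(x')$, which proves the first assertion.

For a boundary site there is at most one wave, by Lemma 5. Then $N_r=\mathbf 1\{R>r\}$, and the second assertion follows. ∎
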